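# A short proof of the Kirillov–Maeno theorem on multiplicative Dunkl elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirillov and Maeno showed that the multiplicative Dunkl elements of the Fomin–Kirillov algebra generate the Grothendieck ring of the flag variety. We give a short proof. After a lift to the affine symmetric group, the leading error term of each expected relation must consist of translations, but it is too short to contain any. We also give a short, case-free proof of their companion theorem for Nichols–Woronowicz algebras.

## 1. Introduction

Let $n\ge2$. The Fomin–Kirillov algebra $E$ [FK], called $BE(A_{n-1})$ in [KM], is the graded ring with degree-one generators $x_{ij}=-x_{ji}$ ($1\le i\ne j\le n$) and relations
$$x_{ij}^2=0,\qquad x_{ij}x_{kl}-x_{kl}x_{ij}=0,\qquad x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij}=0\tag{1}$$
for distinct indices. Put $h_{ij}=1+x_{ij}$, so that $h_{ji}=h_{ij}^{-1}$. The multiplicative Dunkl elements, or RSM-elements, are
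$$\Theta_j=h_{j,j-1}\cdots h_{j1}\;h_{jn}\cdots h_{j,j+1}.$$
Write $e_k$ for the elementary symmetric polynomials.

**Theorem 1** ([KM, Theorems A and B]). *The $\Theta_j$ commute, and the kernel of the map $\mathbb Z[y_1,\dots,y_n]\to E$, $y_j\mapsto\Theta_j-1$, is $(e_1,\dots,e_n)$. Thus the $\Theta_j$ generate a ring isomorphic to $K(Fl_n)$. Moreover,*
$$\prod_j(1+t\Theta_j)=(1+t)^n,\qquad \sum_j\Theta_j^m=n\quad(m\in\mathbb Z).$$

The identities with a parameter $z$ in [KM] follow by substituting $zx_{ij}$ for $x_{ij}$.

Now let $\Phi$ be a reduced crystallographic root system, with Weyl group $W$, weight lattice $P$ and Nichols–Woronowicz algebra $\mathcal B$ over $\mathbb Q$. Write $X^\lambda$ for the basis elements of $\mathbb Q[P]$, and let $\epsilon(X^\lambda)=1$. Let $I$ be the ideal generated by the $f-\epsilon(f)$ with $f$ invariant under $W$.

**Theorem 2** ([KM, Theorem C, Corollary 5.8, Theorem 6.5] for classical types and $G_2$; [LM] in general). *The products $\Theta^\lambda\in\mathcal B$ in (7) below define a homomorphism $\mathbb Q[P]\to\mathcal B$, $X^\lambda\mapsto\Theta^\lambda$, with kernel $I$. Thus they generate a ring isomorphic to $K(G/B)$.*

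Section 4 identifies the explicit elements of [KM] among the $\Theta^\lambda$.

### Previous proofs

Theorem 1 was conjectured by Lenart and Yong, and Lenart proved the commutativity [Le]. The proof in [KM] uses four ingredients:

- the cohomological theorem of Fomin and Kirillov [FK];
- Postnikov's Pieri formula in $E$ [Po];
- a basis and a straightening procedure for the commutative quotient of $E$;
- a Chern homomorphism into that quotient.

I know of no shorter proof in the literature. See [Ki] for later work on these elements.

The simplest proof of Theorem 2 that I know is that of Lenart and Maeno [LM], which follows Bazlov's method of twisted derivations [Ba]. It takes the Yang–Baxter equations from case-by-case lists of relations in rank two, reaching degree six for $G_2$. It then uses lemmas on $\lambda$-chains from [LP].

Theorem 2 does not formally imply Theorem 1. In type $A$ there is a surjection $E\otimes\mathbb Q\to\mathcal B$, but Zhang [Zh] has recently shown by computer calculation that it is not injective for $n\ge6$.

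### What is new

The theorems are known, and the contribution is in the proofs.

For Theorem 1, a centralizer argument of a few lines (Step 3) replaces all four ingredients above. The only calculation with the relations (1) beyond degree two is a one-line cubic identity. The theorem of Fomin and Kirillov comes out as a corollary.

For Theorem 2 we keep the strategy of [Ba, KM, LM]. However, the single formula (6) now gives both the Yang–Baxter equations, with no case analysis, and the Demazure operators for all roots at once.

Several ideas are borrowed. Commuting elements are obtained from the translations of an affine Weyl group as in Cherednik [Ch]. The lift in Step 1 resembles the equivariant construction in [LM]. The affine symmetric group is used to study a subalgebra of $E$ in [BLM]. The derivations in Step 4 come from [FK], and the averaging argument is classical invariant theory.

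### Standard facts used

We use the Coxeter presentation and length function of an extended affine Weyl group [IM, §1], recalled where needed. We also use the presentations
$$K(Fl_n)=\mathbb Z[y_1,\dots,y_n]/(e_1,\dots,e_n),\qquad K(G/B)=\mathbb Z[P]/(f-\epsilon(f):f\in\mathbb Z[P]^W).$$
These rings are free abelian groups of ranks $n!$ and $|W|$ (see [KK]). Section 3 also uses the characterization of $\mathcal B$ by derivations. No result of [KM] or [LM] is used.

Group actions are written ${}^wa$. In a smash product, $wa={}^wa\,w$.

## 2. Proof of Theorem 1

Let $\widehat W=\mathbb Z^n\rtimes S_n$. Write its translations as $X^\lambda=X_1^{\lambda_1}\cdots X_n^{\lambda_n}$, and write $\bar g$ for the image of $g$ in $S_n$. Put
$$s_i=(i,i+1)\quad(1\le i<n),\qquad \pi=X_1s_1\cdots s_{n-1},\qquad s_0=\pi s_{n-1}\pi^{-1}.$$
Then $\widehat W=W_{\rm af}\rtimes\langle\pi\rangle$. Here $W_{\rm af}$ is the Coxeter group of type $\widetilde A_{n-1}$ on the $s_i$, $i\in\mathbb Z/n$, the element $\pi$ has infinite order, and $\pi s_i\pi^{-1}=s_{i+1}$. With $\ell(\pi^kw)=\ell(w)$ for $w\in W_{\rm af}$, one has
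$$X^\lambda\in\pi^{\lambda_1+\dots+\lambda_n}W_{\rm af},\qquad \ell(X^\lambda)=\sum_{i<j}|\lambda_i-\lambda_j|.$$
If $\lambda_i\ge\lambda_j+2$, replacing $(\lambda_i,\lambda_j)$ by $(\lambda_i-1,\lambda_j+1)$ decreases this sum, by convexity. Hence, for $1\le k\le n$:

$(*)$ *The shortest translations in $\pi^kW_{\rm af}$ are the monomials of $e_k(X)$, all of length $k(n-k)$.*

### Step 1. A homomorphism

The group $S_n$ acts on $E$ by permuting indices. Consider the ring
$$\mathcal A=(E\rtimes S_n)\otimes\mathbb Z[\widehat W],$$
graded by the degree in $E$. We claim that
$$\rho(\pi)=\bar\pi\otimes\pi,\qquad \rho(s_i)=\bar s_i\otimes s_i+\bar s_ix_{i,i+1}\otimes1\quad(i\in\mathbb Z/n)\tag{2}$$
defines a ring homomorphism $\rho:\mathbb Z[\widehat W]\to\mathcal A$.

Conjugation by $\rho(\pi)$ sends $\rho(s_i)$ to $\rho(s_{i+1})$. So it suffices to check the Coxeter relations among $s_1,\dots,s_{n-1}$. Put $H_{ij}=1+x_{ij}\otimes(ij)$. Then $\rho(s_i)=(s_i\otimes s_i)H_{i,i+1}$, and conjugation by $w\otimes w$ permutes the indices of the $H_{ij}$. After the factors $s_i\otimes s_i$ are moved to the left, the Coxeter relations become instances of
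$$H_{ji}H_{ij}=1,\qquad H_{ij}H_{kl}=H_{kl}H_{ij},\qquad H_{ij}H_{ik}H_{jk}=H_{jk}H_{ik}H_{ij}.$$

The substitution $x_{ij}\mapsto x_{ij}\otimes(ij)$ respects (1), because $(ij)(jk)=(jk)(ki)=(ki)(ij)$. It is therefore enough to check these three identities for the $h_{ij}$. The first two are clear. For the third, put $a=x_{ij}$, $b=x_{ik}$, $c=x_{jk}$. By (1),
$$ac=cb+ba,\qquad ca=ab+bc.$$
Hence $ab+ac+bc=cb+ca+ba$ and $abc=aca=cba$. This gives $(1+a)(1+b)(1+c)=(1+c)(1+b)(1+a)$ and proves the claim.

### Step 2. The translations give the $\Theta_j$

Compose $\rho$ with the map that sends every element of $\widehat W$ in the second tensor factor to $1$. We get a homomorphism $\varphi:\mathbb Z[\widehat W]\to E\rtimes S_n$ with $\varphi(\pi)=\bar\pi$ and $\varphi(s_i)=\bar s_ih_{i,i+1}$. Since $X_1=\pi s_{n-1}\cdots s_1$, moving the permutations to the left gives
$$\varphi(X_1)=h_{1n}\cdots h_{12}=\Theta_1.$$
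Also $X_{j+1}=s_jX_js_j$, while the definition of $\Theta_j$ gives
$$\varphi(s_j)\,\Theta_j\,\varphi(s_j)=h_{j+1,j}\;{}^{s_j}\Theta_j\;h_{j,j+1}=\Theta_{j+1}.$$
So $\varphi(X_j)=\Theta_j$ for all $j$. In particular, the $\Theta_j$ commute.

### Step 3. The relations

We prove that
$$\rho(e_k(X))=1\otimes e_k(X)\qquad(1\le k\le n).\tag{3}$$

The *support* of an element $\sum_g a_g\otimes g$ of $\mathcal A$ is the finite set of $g$ with $a_g\neq0$. Applying (2) to a reduced expression for $X^\lambda$ and expanding gives
$$\rho(X^\lambda)=1\otimes X^\lambda+(\text{terms of positive degree}).\tag{4}$$
The extra terms come from proper subwords. They are therefore supported on elements of the coset $X^\lambda W_{\rm af}$ that are shorter than $X^\lambda$.

Let $N=\rho(e_k(X))-1\otimes e_k(X)$. Its support consists of elements of $\pi^kW_{\rm af}$ of length less than $k(n-k)$. By $(*)$, **the support of $N$ contains no translation.**

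On the other hand, $N$ commutes with every $\rho(X^\lambda)$, because translations commute and $1\otimes e_k(X)$ is central in $\mathcal A$. Suppose $N\ne0$, and let $N'$ be its nonzero homogeneous component of lowest degree. By (4), $N'$ commutes with every $1\otimes X^\lambda$. So its finite support is stable under conjugation by translations. But an element $X^\mu w$ with $w\neq1$ has infinitely many such conjugates $X^{\mu+\lambda-w\lambda}w$. Hence **the support of $N'$ consists of translations.** This contradiction proves (3).

By Step 2, (3) gives $e_k(\Theta)=\binom nk$. Every symmetric Laurent polynomial is a polynomial in $e_1,\dots,e_n,e_n^{-1}$, so it takes the same value at $(\Theta_1,\dots,\Theta_n)$ as at $(1,\dots,1)$. This proves the displayed identities of Theorem 1. It also shows that $e_k(G)=0$ for $1\le k\le n$, where $G_j=\Theta_j-1$.

### Step 4. There are no other relations

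The degree-one part of $G_j$ is $\theta_j=\sum_{k\ne j}x_{jk}$. The $\theta_j$ commute because the $G_j$ do, and $S_n$ permutes them.

Define additive maps $D_{ij}=-D_{ji}$ by
$$D_{ij}(x_{ij})=1,\qquad D_{ij}(x_{kl})=0\ \text{ if }\{k,l\}\neq\{i,j\},\qquad D_{ij}(ab)=D_{ij}(a)\,b+{}^{(ij)}a\,D_{ij}(b).$$
They are well defined on $E$. Indeed, $D_{ij}$ sends the three expressions in (1) to $x_{ij}+x_{ji}$, $x_{kl}-x_{kl}$ and $x_{jk}+x_{kj}$, which all vanish, and it kills the relations not involving $\pm x_{ij}$.

The divided difference $\partial_{ij}f=(f-{}^{(ij)}f)/(y_i-y_j)$ obeys the same Leibniz rule, and $D_{ij}\theta_k=\partial_{ij}y_k$. Therefore $D_{ij}(f(\theta))=(\partial_{ij}f)(\theta)$ for every polynomial $f$.

Work over $\mathbb Q$, and let $J=(e_1,\dots,e_n)\subset\mathbb Q[y]$. We show by induction on the degree that a homogeneous $f$ with $f(\theta)=0$ lies in $J$. In degree zero, $f=0$. In positive degree, every $\partial_{ij}f$ lies in $J$ by induction, so $f\equiv{}^{(ij)}f\pmod J$. Hence $f$ is congruent to its average over $S_n$, which lies in $J$.

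Finally, suppose $F(G)=0$ with $F\notin J$. By Step 3 we may discard the homogeneous components of $F$ that lie in $J$. The lowest remaining component $f$ then satisfies $f(\theta)=0$, a contradiction. So the kernel over $\mathbb Q$ is $J$. Since $\mathbb Z[y]/(e_1,\dots,e_n)$ is torsion-free, the kernel over $\mathbb Z$ is $(e_1,\dots,e_n)$. ∎

The lowest-degree part of $e_k(G)=0$ is $e_k(\theta)=0$. Together with Step 4, this recovers the theorem of [FK] that the $\theta_j$ generate $H^*(Fl_n)$.

## 3. Proof of Theorem 2

The algebra $\mathcal B$ is graded, with $\mathcal B_0=\mathbb Q$. It is generated by degree-one elements $x_\alpha=-x_{-\alpha}$ ($\alpha\in\Phi$), and $W$ acts by ${}^wx_\alpha=x_{w\alpha}$. Put $\delta(\alpha,\beta)=\pm1$ if $\beta=\pm\alpha$, and $\delta(\alpha,\beta)=0$ otherwise. The characteristic property of $\mathcal B$ is that it has linear operators $D_\alpha=-D_{-\alpha}$ with
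$$D_\alpha x_\beta=\delta(\alpha,\beta),\qquad D_\alpha(ab)=D_\alpha(a)\,b+{}^{s_\alpha}a\,D_\alpha(b),\qquad \bigcap_\alpha\ker D_\alpha=\mathbb Q.$$
See [MS, Proposition 2.4] and [Ba, Criterion 3.2]. For example, every $D_\beta$ kills $x_\alpha^2$, so $x_\alpha^2=0$. Thus $h_\alpha=1+x_\alpha$ has inverse $h_{-\alpha}$.

Now let $\widehat W=P\rtimes W$, with $X^\lambda$ acting as translation by $\lambda$. The *walls* are the hyperplanes $\langle v,\alpha^\vee\rangle=k$ with $k\in\mathbb Z$. Let $A$ be the alcove defined by $0<\langle v,\alpha^\vee\rangle<1$ for all $\alpha>0$. Let $s_i$ be the reflections in the walls of $A$, and let $\beta_i$ be the root normal to the $i$-th wall that points out of $A$. Then $\widehat W=W_{\rm af}\rtimes\Omega$, where $W_{\rm af}$ is the Coxeter group on the $s_i$ and $\Omega$ is the stabilizer of $A$. The group $\Omega$ permutes the pairs $(s_i,\beta_i)$.

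### Derivations delete letters

In $\mathcal B\rtimes W$ put $\sigma_i=h_{\beta_i}\bar s_i$, so that $\sigma_i^2=1$. For any word $i_1\dots i_m$,
$$\sigma_{i_1}\cdots\sigma_{i_m}=h_{\gamma_1}\cdots h_{\gamma_m}\,\bar s_{i_1}\cdots\bar s_{i_m},\qquad \gamma_p=\bar s_{i_1}\cdots\bar s_{i_{p-1}}\beta_{i_p}.\tag{5}$$
Define a linear operator on $\mathcal B\rtimes W$ by $d_\alpha(bw)=s_\alpha\cdot D_\alpha(b)\cdot w$. The Leibniz rule gives
$$d_\alpha(h_{\gamma_1}\cdots h_{\gamma_m})=\sum_p\delta(\alpha,\gamma_p)\,h_{\gamma_1}\cdots h_{\gamma_{p-1}}\,s_{\gamma_p}\,h_{\gamma_{p+1}}\cdots h_{\gamma_m}.$$
Replacing $h_{\gamma_p}$ by $s_{\gamma_p}$ in (5) amounts to replacing $\sigma_{i_p}$ by $\bar s_{i_p}^{\,2}=1$. Therefore
$$d_\alpha(\sigma_{i_1}\cdots\sigma_{i_m})=\sum_p\delta(\alpha,\gamma_p)\,\sigma_{i_1}\cdots\sigma_{i_{p-1}}\sigma_{i_{p+1}}\cdots\sigma_{i_m}.\tag{6}$$

### The braid relations

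Suppose $s_is_j$ has finite order $m\geq 2$. Compare the alternating products $U=\sigma_i\sigma_j\cdots$ and $U'=\sigma_j\sigma_i\cdots$ of length $m$. The roots $\gamma_p$ for $U$ turn from $\beta_i$ to $\beta_j$ in steps of $180^\circ/m$. Those for $U'$ are the same roots in reverse order.

Delete letter $p$ from $U$ and letter $m+1-p$ from $U'$, and cancel squares. In both cases we get the alternating word of length $|m+1-2p|$ that begins with $\sigma_j$ if $2p<m+1$, and with $\sigma_i$ if $2p>m+1$. By (6), $d_\alpha(U-U')=0$ for all $\alpha$. By (5), $U-U'=bw$, where $w\in W$ and $b\in\mathcal B$ has no constant term. Every $D_\alpha$ kills $b$, so $U=U'$.

Thus $s_i\mapsto\sigma_i$ and $\omega\mapsto\bar\omega$ ($\omega\in\Omega$) define a homomorphism $\varphi:\mathbb Q[\widehat W]\to\mathcal B\rtimes W$.

### Translations

For generic $v\in A$, the segment from $v$ to $v+\lambda$ passes through alcoves $A,\ s_{i_1}A,\ s_{i_1}s_{i_2}A,\dots$. This gives an expression $X^\lambda=s_{i_1}\cdots s_{i_m}\omega$ with $\omega\in\Omega$. By (5),
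$$\Theta^\lambda:=\varphi(X^\lambda)=h_{\gamma_1}\cdots h_{\gamma_m},\tag{7}$$
where $\gamma_p$ is the root normal to the $p$-th wall crossed, pointing to the side being entered. In particular, $\varphi$ maps $\mathbb Q[P]$ into $\mathcal B$, and $\varphi(f)$ has constant term $\epsilon(f)$.

Deleting the $p$-th letter multiplies $X^\lambda$ on the left by the reflection in the $p$-th wall. For the wall $\langle\cdot,\alpha^\vee\rangle=k$, the result is $s_\alpha X^{\lambda-k\alpha}$. Fix $\alpha>0$ and put $r=\langle\lambda,\alpha^\vee\rangle$. If $r\ge0$, the segment crosses these walls for $k=1,\dots,r$, with $\gamma_p=\alpha$. If $r<0$, it crosses them for $k=0,-1,\dots,r+1$, with $\gamma_p=-\alpha$. Summing the geometric series in (6) gives, for all $f\in\mathbb Q[P]$,
$$d_\alpha\varphi(f)=\varphi(s_\alpha)\,\varphi(\partial_\alpha f),\qquad \partial_\alpha f=\frac{f-{}^{s_\alpha}f}{X^\alpha-1}.\tag{8}$$

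### The kernel

Let $L$ be the kernel of $\varphi$ on $\mathbb Q[P]$, and let $\mathfrak m=\ker\epsilon$, so that $L\subset\mathfrak m$. If $f$ is invariant, (8) shows that every $D_\alpha$ kills $\varphi(f)$. Thus $\varphi(f)=\epsilon(f)$, and $I\subset L$.

Conversely, $\varphi(s_\alpha)$ is a unit, so (8) gives $\partial_\alpha L\subset L$. Hence $f-{}^{s_\alpha}f\in\mathfrak mL$ for $f\in L$. So $W$ preserves $L$ and acts trivially on $L/\mathfrak mL$. Each $f\in L$ is then congruent modulo $\mathfrak mL$ to its $W$-average, which lies in $I$. This shows $L\subset I+\mathfrak mL$, and so $L\subset I+\mathfrak m^NL$ for every $N$.

Finally, $X^\lambda$ is a root of $\prod_{w}(t-X^{w\lambda})$, which is congruent to $(t-1)^{|W|}$ modulo $I$. So the finitely generated ideal $\mathfrak m$ is nilpotent modulo $I$, and $L=I$. The statement about the integral ring follows because $K(G/B)$ is torsion-free. ∎

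## 4. Comparison with the formulas of Kirillov and Maeno

**Types $A$, $B$, $D$.** Let $u_1,\dots,u_n$ be the standard basis vectors, and write $h_{ij}=h_{u_i-u_j}$, $g_{ij}=h_{u_i+u_j}$ and $h_j=h_{u_j}$. In type $B_n$ the alcove $A$ is $\frac12>v_1>\dots>v_n>0$. As the $j$-th coordinate increases by $1$, it meets walls at the values
$$v_{j-1},\dots,v_1,\quad\tfrac12,\quad1-v_1,\dots,1-v_n,\quad1,\quad1+v_n,\dots,1+v_{j+1},$$
with $1-v_j$ omitted. So (7) reads
$$\Theta^{u_j}=h_{j,j-1}\cdots h_{j1}\;h_j\Bigl(\prod_{i\ne j}g_{ij}\Bigr)h_j\;h_{jn}\cdots h_{j,j+1},$$
which is the element $\Theta_j^{B_n}(1,1)$ of [KM]. Omitting the walls that are absent in types $D$ and $A$ gives their elements for those types.

The $u_j$ span a sublattice of finite index in $P$. Each $\Theta^\lambda$ is unipotent, so by the binomial series it is a polynomial over $\mathbb Q$ in any of its nonzero powers. Hence the $\Theta^{u_j}$ generate the whole $\mathbb Q$-algebra $\mathbb Q[P]/I$, as asserted in [KM].

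**Parameters and type $C$.** The braiding $x_\alpha\otimes x_\beta\mapsto x_{s_\alpha\beta}\otimes x_\alpha$ that defines $\mathcal B$ preserves the numbers of long and short roots, so $\mathcal B$ is graded by these numbers. Scaling the long and short generators by $x$ and $y$ therefore carries all the relations over to the elements $\Theta_j^{B_n}(x,y)$. The scaling is an automorphism when $x$ and $y$ are invertible.

The type $C$ elements of [KM] are $\Theta_j^{B_n}(1,\frac12)$. They therefore generate an algebra of dimension $|W|$, in which every invariant Laurent polynomial $f$ takes the value $\epsilon(f)$. The rational Grothendieck ring of type $C_n$ maps onto this algebra and has the same dimension, so the map is an isomorphism.

**Type $G_2$.** Take the roots $a$, $f$, $b=3a+f$, $c=2a+f$, $d=3a+2f$, $e=a+f$ of [KM] as our positive coroots. Passing to the dual root system does not change $\mathcal B$. Let $\langle\lambda,a\rangle=0$ and $\langle\lambda,f\rangle=1$, and put $p=\langle v,a\rangle$ and $q=\langle v,f\rangle$. The segment from $v$ to $v+\lambda$ meets walls of types $d,b,c,d,e,f$ at the increasing times
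$$\tfrac12(1-3p-2q),\quad1-3p-q,\quad1-2p-q,\quad1-\tfrac32p-q,\quad1-p-q,\quad1-q.$$
Thus
$$\Theta^\lambda=h_dh_bh_ch_dh_eh_f,\qquad \Theta^{s_f\lambda}=h_f^{-1}\;{}^{s_f}\Theta^\lambda\;h_f=h_f^{-1}h_bh_dh_ch_bh_a.$$
These are $\Theta_1^{G_2}$ and $\Theta_2^{G_2}$, and $\lambda,s_f\lambda$ is a basis of $P$.

**The algebra $YB(A_{n-1})$.** Theorems 3.6 and 3.7 of [KM] phrase the type $A$ result in an auxiliary algebra with abstract generators $h_{ij}(x)$. They must be read with $h_{ij}(z)=1+zx_{ij}$, as in Theorems A and B. The relations printed in Definition 3.1 of the arXiv version are not sufficient on their own. They are satisfied by the real numbers $h_{12}(x)=2^x$, $h_{21}(x)=2^{-x}$ and $h_{ij}(x)=1$ otherwise, for which $\sum_j\Theta_j(1)=n+\frac12$. Once the relation $h_{ij}(z)+h_{ji}(z)=2$ is added, the elements $h_{ij}(z)-1$ satisfy (1), and the identities of Theorem 1 apply.
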